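\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Nm}{\operatorname N}

\title[A Sieve Proof of the Density Theorem for Cyclotomic Eigenspaces]
{A Sieve Proof of the Density Theorem for Eigenspaces of
Cyclotomic Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11R18, 11M06; Secondary 11N35, 11N36}
\keywords{Vandiver's conjecture, class groups of cyclotomic fields,
Brun--Titchmarsh inequality, large sieve}

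\begin{document}

\begin{abstract}
Let $d\ge4$ be even, and write $A_j$ for the $\omega^j$-component of the
$p$-part of the class group of $\mathbb Q(\zeta_p)$.
Guo and Tao proved that, for almost all primes $p\equiv d+1\pmod{2d}$,
the direct sum of the $A_j$ with $\omega^j$ of order $d$ has at most
$p^{\varphi(d)/2-1}$ elements.
We give a short proof from two sieve upper bounds, the Brun--Titchmarsh
inequality for ray classes and the classical large sieve.
It needs no limiting distribution, zero-density estimate or
Siegel--Walfisz theorem.
It also shows that the proportion of exceptional primes up to $X$ is
$O_d((\log X)^{-1/(25d)})$, with an effective constant.
\end{abstract}

\maketitle

\section{Introduction}

For an odd prime $p$, denote by $A$ the Sylow $p$-subgroup of the class
group of $\Q(\zeta_p)$, and by $\omega$ the Teichm\"uller character.
Then
\[
 A=\bigoplus_{j\bmod(p-1)}A_j,
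\]
where $\Gal(\Q(\zeta_p)/\Q)$ acts on $A_j$ through $\omega^j$.
The even components are trivial according to Vandiver's conjecture,
and the odd ones are cyclic according to a conjecture of Iwasawa.

The first conjecture holds for $p<2^{31}$ by a computation of Hart,
Harvey and Ong \cite{HHO}.
Algebraic $K$-theory gives $A_{p-3}=0$ (Kurihara \cite{Kurihara}),
and $A_{p-k}=0$ when $k$ is odd and $p$ is large in terms of $k$
(Soul\'e \cite{Soule}).
Chen et al.\ \cite{Chen} showed that, for fixed $\alpha>1/2$ and
almost all $p$, both $A_{2k}$ and $A_{p-2k}$ vanish throughout the range
$2\le2k\le\sqrt p/(\log p)^\alpha$.
Thaine \cite{Thaine} used Gaussian periods to study components, such as
$A_{(p+3)/4}$, whose index is close to a fixed rational multiple of $p$.
Guo and Tao \cite{GT} recently obtained a density theorem for
components of this kind.

To state it, let $d\ge4$ be even, let $P_d$ be the set of primes
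$p\equiv d+1\pmod{2d}$, and let $\pi_d(X)$ count those up to $X$.
These are the primes for which $N=(p-1)/d$ is an odd integer.
Let $U_d$ be the set of integers in $[1,d]$ prime to $d$, and put
\[
 B_p^-=\bigoplus_{a\in U_d}A_{aN},\qquad
 B_p^+=\bigoplus_{a\in U_d}A_{p-aN}.
\]
We write $r_p$ for the $p$-rank.

\begin{theorem}\label{thm:main}
Let $d\ge4$ be even.  The inequalities
\[
 |B_p^-|\le p^{\varphi(d)/2-1},\qquad
 r_p(B_p^+)\le\frac{\varphi(d)}2-1
\]
hold on a subset of $P_d$ of relative density one.
More precisely, they fail for
\[
 O_d\bigl(\pi_d(X)(\log X)^{-1/(25d)}\bigr)
\]
primes $p\le X$ in $P_d$, and the implied constant is effective.
\end{theorem}

\begin{corollary}\label{cor:small}
Outside the same exceptional set, $B_p^-=B_p^+=0$ if $d\in\{4,6\}$,
and $B_p^-$ is cyclic of order $1$ or $p$ if $d\in\{8,10,12\}$.
\end{corollary}

The density-one assertions are \cite[Theorem~1.1 and Corollary~1.2]{GT}.
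Our purpose is to prove them more simply; the bound for the exceptional
set is a by-product.

We keep the starting point of Guo and Tao: if the bound for $|B_p^-|$
fails, then the product of $L(1,\chi)$ over the characters of order $d$
modulo $p$ is an integer multiple of $\pi^{\varphi(d)}$.
They show that this is rare by determining the limiting distribution of
the product.  This involves finding the joint law of the power residue
symbols, constructing an infinite random Euler product, proving that it
has no atoms, and proving weak convergence to it.
The last step uses the Siegel--Walfisz theorem for Hecke characters and
an approximation of Granville and Soundararajan
\cite[Proposition~2.2]{GS} that depends on zero-density estimates.

In showing that an event is rare, however, one can afford to lose a
constant factor.  It is therefore enough to know that no pattern of
character values at small primes occurs more than a bounded multiple of
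the expected number of times, and this follows from the Brun--Titchmarsh
inequality.  A finite count then replaces the random Euler product.
We also move from $1$ to a point just to its right, where the Euler
product converges absolutely, so that the large sieve applies directly
to its tail.  The prime number theorem is needed only for the fixed
progression $P_d$.

Besides the reduction above, which we reprove as
Proposition~\ref{prop:integer}, we take from \cite{GT} the plan of
isolating the small primes and comparing the Euler factors at the
character values $1$ and $-1$.
Applying the large sieve to a high power of a sum over primes is a
standard device going back to Linnik; see Elliott \cite{Elliott} for an
early use of the large sieve in the study of $L(1,\chi)$.
The separation of sums with geometrically decreasing terms, used in
Lemma~\ref{lem:interval}, is also classical.

Section~\ref{sec:finite} shows that a short Euler product seldom lies
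in a given short interval.  Section~\ref{sec:tail} bounds the remaining
factors, passes to class groups, and proves Theorem~\ref{thm:main} and
Corollary~\ref{cor:small}.

\section{The finite Euler product}\label{sec:finite}

From now on $d$ is fixed and $X$ is sufficiently large in terms of $d$.
Implied constants are effective and depend only on $d$, and $\ell$
always denotes a prime.  Set
\[
 n=\varphi(d),\qquad K=\Q(\zeta_d),\qquad
 y=\lfloor\sqrt{\log X}\rfloor,\qquad s=1+X^{-1/8}.
\]
Let $\Prob_X$ and $\E_X$ denote proportion and average over the primes
$p$ in
\[
 \mathcal Q=P_d\cap(\sqrt X,X].
\]
The prime number theorem modulo $2d$ gives $|\mathcal Q|\gg X/\log X$.

For each $p\in P_d$, choose one prime ideal $\mathfrak p$ of $K$
above $p$; it has norm $p$.
Let $\mu_d\subset K$ be the group of $d$th roots of unity, and let
$\chi_p$ be the Dirichlet character modulo $p$ given by
\[
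 \chi_p(h)\in\mu_d,\qquad
 \chi_p(h)\equiv h^{(p-1)/d}\pmod{\mathfrak p}\qquad(p\nmid h).
\]
The characters of order $d$ modulo $p$ are the $\chi_p^a$ with
$a\in U_d$.  They are primitive and odd, and they form $n/2$ conjugate
pairs.

We use the Brun--Titchmarsh inequality in the following form.
There is an effective constant $c_K>0$ such that, for every nonzero
integral ideal $\mathfrak q$ of $K$ with $c_K\Nm\mathfrak q<X$ and every
class $C$ in the ray class group $H_{\mathfrak q}$,
\begin{equation}\label{eq:BT}
 \#\{\mathfrak p\in C\text{ prime}:\Nm\mathfrak p\le X\}
 \le\frac{2X}{|H_{\mathfrak q}|\log\bigl(X/(c_K\Nm\mathfrak q)\bigr)}.
\end{equation}
This application of Selberg's sieve is \cite[Theorem~3]{DGRS};
an earlier version is \cite[Theorem~4]{HL}.

\begin{lemma}\label{lem:upper}
Let $T$ be a set of at most $y$ primes, none exceeding $y^{32}$.
For every function $g:\mu_d^T\to[0,\infty)$,
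\[
 \E_X\,g\bigl((\chi_p(\ell))_{\ell\in T}\bigr)
 \ll d^{-|T|}\sum_{z\in\mu_d^T}g(z).
\]
\end{lemma}

\begin{proof}
It suffices to show that each $z\in\mu_d^T$ occurs with probability
$O(d^{-|T|})$.  Deleting the divisors of $d$ from $T$ changes this bound
by a bounded factor, so assume that no $\ell\in T$ divides $d$.

The primes in $T$ are then unramified in $K$, so
$\prod_{\ell\in T}\ell^{e_\ell}$ is a $d$th power in $K$ only if $d$
divides every $e_\ell$.  By Kummer theory, the field
$E=K(\ell^{1/d}:\ell\in T)$ has $\Gal(E/K)=\mu_d^T$, and the Frobenius
element of the chosen prime $\mathfrak p\mid p$ is
$(\chi_p(\ell))_{\ell\in T}$.

Put $\mathfrak q=(d^3\prod_{\ell\in T}\ell)$.
The extension $E/K$ is unramified outside $\mathfrak q$.
At a place $v\mid\mathfrak q$, a local unit $u\equiv1\pmod{\mathfrak q}$
satisfies $v(u-1)>2v(d)$.  It is therefore a $d$th power by Hensel's
lemma, and has trivial local Artin symbol.
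Hence the Artin map is a surjection $H_{\mathfrak q}\to\mu_d^T$, and the
fibre over $z$ consists of $d^{-|T|}|H_{\mathfrak q}|$ classes.
Since $\Nm\mathfrak q\le(d^3y^{32y})^n=X^{o(1)}$,
\eqref{eq:BT} shows that these classes contain
$O(d^{-|T|}X/\log X)$ prime ideals of norm at most $X$.
Now divide by $|\mathcal Q|$.
\end{proof}

For $z\in\mu_d\cup\{0\}$ and $p\in\mathcal Q$, define
\[
 f_\ell(z)=-\sum_{a\in U_d}\log|1-z^a\ell^{-s}|,\qquad
 Y_p=\sum_{\ell\le y}f_\ell(\chi_p(\ell)).
\]

\begin{lemma}\label{lem:interval}
For every real interval $I$ of length $4y^{-1/4}$,
\[
 \Prob_X(Y_p\in I)\ll y^{-1/(12d)}.
\]
\end{lemma}

\begin{proof}
The elements of $U_d$ are odd, so $f_\ell$ is largest at $1$ and
smallest at $-1$.  The difference between these values is
\[
 \Delta_\ell=n\log\frac{1+\ell^{-s}}{1-\ell^{-s}}
 =2n\Bigl(\ell^{-s}+\frac{\ell^{-3s}}3+\cdots\Bigr).
\]
Let $r$ be the largest integer with $4^r\le y^{1/8}$.
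By Bertrand's postulate, there are primes $q_i\in(4^i/2,4^i)$ for
$1\le i\le r$.  Since $q_{i+1}>2q_i$, we have
$\Delta_{q_i}\ge2\Delta_{q_{i+1}}$, and so
\begin{equation}\label{eq:gap}
 \Delta_{q_i}-\sum_{i<j\le r}\Delta_{q_j}
 \ge\Delta_{q_r}>4q_r^{-2}>4y^{-1/4}\qquad(1\le i\le r).
\end{equation}

We count the tuples $(z_\ell)_{\ell\le y}$ of elements of $\mu_d$ with
$\sum_{\ell\le y}f_\ell(z_\ell)\in I$.
Fix the coordinates other than $z_{q_1},\dots,z_{q_r}$, and choose
these $r$ coordinates in order.
At step $i$, the choices $z_{q_i}=1$ and $z_{q_i}=-1$ cannot both be
completed to such a tuple, because the two sums would differ by at
least the left side of \eqref{eq:gap}.
Each step thus allows at most $d-1$ choices, and the proportion of
tuples counted is at most
\[
 (1-1/d)^r\le e^{-r/d}\ll y^{-1/(12d)},
\]
as $8\log4<12$.  Apply Lemma~\ref{lem:upper} to the indicator function
of this set of tuples.
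\end{proof}

\section{The tail estimate and class groups}\label{sec:tail}

The large sieve inequality \cite[Theorem~7.13]{IK} gives, for arbitrary
complex numbers $c_h$,
\begin{equation}\label{eq:LS}
 \sum_{q\le X}\ \sum_{\substack{\chi\bmod q\\ \text{primitive}}}
 \Bigl|\sum_{h\le H}c_h\chi(h)\Bigr|^2
 \le(X^2+H)\sum_{h\le H}|c_h|^2.
\end{equation}

\begin{lemma}\label{lem:tail}
For each $a\in U_d$,
\[
 \E_X\Bigl|\sum_{\ell>y}\chi_p^a(\ell)\ell^{-s}\Bigr|
 \ll y^{-1/2}\log y.
\]
\end{lemma}

\begin{proof}
Cut $(y,y^{32}]$ into the intervals $J_j=(jy,(j+1)y]$ with
$1\le j<y^{31}$.  Lemma~\ref{lem:upper} and the orthogonality of the
functions $z\mapsto z_\ell^a$ give
\[
 \E_X\Bigl|\sum_{\ell\in J_j}\chi_p^a(\ell)\ell^{-s}\Bigr|^2
 \ll\sum_{\ell\in J_j}\ell^{-2s}\le\frac1{j^2y}.
\]
By Cauchy--Schwarz, these intervals contribute
$\ll\sum_{j<y^{31}}j^{-1}y^{-1/2}\ll y^{-1/2}\log y$.

The rest of the series converges absolutely.  Cut it into the sums
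\[
 D_M=\sum_{M<\ell\le2M}\chi_p^a(\ell)\ell^{-s},
 \qquad M=2^iy^{32},\quad i\ge0.
\]
Given $M$, put $k=\lceil2\log X/\log M\rceil$, so that $M^k\ge X^2$,
and expand $D_M^k=\sum_{h\le(2M)^k}c_h\chi_p^a(h)$ with $c_h$
independent of $p$.
An integer is an ordered product of $k$ primes in at most $k!$ ways,
whence
\[
 \sum_h|c_h|^2\le k!\Bigl(\sum_{M<\ell\le2M}\ell^{-2s}\Bigr)^k
 \le(kM^{1-2s})^k.
\]
Thus \eqref{eq:LS} gives
$\sum_{p\in\mathcal Q}|D_M|^{2k}\le2(2kM^{2-2s})^k$.
Since $|\mathcal Q|\ge\sqrt X$, H\"older's inequality yields
\[
 \E_X|D_M|\le2\sqrt k\,M^{1-s}X^{-1/(4k)}.
\]
If $M\le X^2$, then $k\le4\log X/\log M$, so the right side is
$O(yM^{-1/16})$.  As $M\ge y^{32}$, these terms sum to $O(1/y)$.
If $M>X^2$, then $k=1$, and these terms sum to
$O(X^{-1/4}/(s-1))=O(X^{-1/8})$.
\end{proof}

For $p\in P_d$ and real $\sigma\ge1$, write
\[
 W_p(\sigma)=\prod_{a\in U_d}L(\sigma,\chi_p^a)
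 =\prod_{a\in U_d}|L(\sigma,\chi_p^a)|>0.
\]
The next argument is that of \cite[Lemma~3.3 and Proposition~3.4]{GT},
except that the integrality of the Bernoulli numbers is not needed.

\begin{proposition}\label{prop:integer}
If $p\in P_d$, $p>d+1$ and $|B_p^-|\ge p^{n/2}$, then $W_p(1)/\pi^n$
is a positive integer.
\end{proposition}

\begin{proof}
For a character $\chi$ modulo $p$, let
$B_{1,\chi}=p^{-1}\sum_{h=1}^{p-1}h\chi(h)$.
If $\chi$ is odd, then $|B_{1,\chi}|=\sqrt p\,|L(1,\chi)|/\pi\ne0$
\cite[Theorem~4.9]{Washington}.
For $e\mid d$ with $d/e$ odd, the characters of order $e$ are odd, and
we put
\[
 G_e=\prod_{\ord\chi=e}B_{1,\chi}\in\Q^\times,\qquad
 b_e=\sum_{\ord\omega^j=e}v_p(|A_j|).
\]
Pairing conjugates gives $W_p(1)/\pi^n=G_d/p^{n/2}$.
Moreover $G_d\in\Z[1/p]$, because each $pB_{1,\chi}$ is an algebraic
integer.  The hypothesis says that $b_d\ge n/2$, so it suffices to prove
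that $v_p(G_d)=b_d$.

For $e$ as above, the subfield of $\Q(\zeta_p)$ of degree $e$ is
imaginary.  It is a proper subfield, so its only roots of unity are
$\pm1$.  By the class number formula \cite[Theorem~4.17]{Washington},
its relative class number $h_e^-$ is, up to sign and a power of $2$,
the product of $B_{1,\chi}$ over its odd characters.
These are the characters whose order divides $e$ but not $e/2$.

On the other hand, every subgroup $\Gamma$ of $\Gal(\Q(\zeta_p)/\Q)$ has
order prime to $p$.  Extension and norm of ideals therefore identify the
$p$-class group of its fixed field with $A^\Gamma$, which is the sum of
the $A_j$ with $\omega^j$ trivial on $\Gamma$.
Applying this to the subfields of degrees $e$ and $e/2$, we obtain
\[
 \sum_{\substack{f\mid e\\ e/f\text{ odd}}}b_f
 =v_p(h_e^-)
 =\sum_{\substack{f\mid e\\ e/f\text{ odd}}}v_p(G_f).
\]
By induction, $b_e=v_p(G_e)$ for all these $e$, including $e=d$.
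\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $p\in\mathcal Q$, put
$R_p=\sum_{a\in U_d}\sum_{\ell>y}\chi_p^a(\ell)\ell^{-s}$.
Since $s>1$ and $f_\ell(z)=\sum_{a\in U_d}z^a\ell^{-s}+O(\ell^{-2})$,
the Euler product gives
\begin{equation}\label{eq:split}
 \log W_p(s)=\sum_\ell f_\ell(\chi_p(\ell))=Y_p+R_p+O(1/y).
\end{equation}
The partial sums of a nonprincipal character $\chi$ modulo $p$ are
bounded by $p$.  Partial summation thus gives $L(\sigma,\chi)\ll\log p$
and $L'(\sigma,\chi)\ll(\log p)^2$ for $1\le\sigma\le2$, so that
\begin{equation}\label{eq:shift}
 W_p(s)-W_p(1)\ll X^{-1/8}(\log X)^{n+1}\ll1/y.
\end{equation}
By Lemma~\ref{lem:tail} and Markov's inequality,
\[
 \Prob_X(|R_p|>y^{-1/4})\ll y^{-1/4}\log y.
\]

Suppose now that $|R_p|\le y^{-1/4}$ and $|B_p^-|\ge p^{n/2}$.
Proposition~\ref{prop:integer} gives $W_p(1)=\pi^nt$ for an integer
$t\ge1$, and then \eqref{eq:split} and \eqref{eq:shift} imply
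\[
 |Y_p-\log(\pi^nt)|\le2y^{-1/4}.
\]
By Mertens' estimate,
\[
 t\ll\exp Y_p\le\prod_{\ell\le y}(1-1/\ell)^{-n}\ll(\log y)^n.
\]
So $Y_p$ lies in one of $O((\log y)^n)$ intervals of length $4y^{-1/4}$
that do not depend on $p$.  Applying Lemma~\ref{lem:interval} to each of
them, we conclude that
\[
 \Prob_X\bigl(|B_p^-|\ge p^{n/2}\bigr)
 \ll y^{-1/4}\log y+y^{-1/(12d)}(\log y)^n
 \ll(\log X)^{-1/(25d)}.
\]
The primes $p\le\sqrt X$ are negligible and $|B_p^-|$ is a power of $p$,
so the first inequality of the theorem holds with the stated number of
exceptions.  It implies the second, because the reflection theorem
\cite[Theorem~10.9]{Washington} gives $r_p(A_{p-j})\le r_p(A_j)$ for
odd $j$, and hence $r_p(B_p^+)\le r_p(B_p^-)\le v_p(|B_p^-|)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
The number $\varphi(d)/2-1$ is $0$ in the first case and $1$ in the
second, and a finite $p$-group of $p$-rank zero is trivial.
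\end{proof}

\end{document}
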